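# The time-periodic Burgers operator is a global diffeomorphism exactly up to the scaling threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontes and Verdier proved that the time-periodic viscous Burgers operator on an interval is a diffeomorphism from the parabolic Sobolev space of order $1$ onto that of order $-1$. We lower these orders to $1/2$ and $-3/2$, and show that below this threshold both existence and uniqueness fail. More generally, in every dimension and for every flux with Lipschitz derivative, we prove the diffeomorphism property on $L^q_tL^p_x$ when $2\le p,q<\infty$ and $2/q+d/p\le1$, and on the separable part of weak $L^{d+2}$. No smallness is assumed. The condition on $(p,q)$ is sharp in every dimension.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^d$ be a bounded smooth domain, $\mathbb T=\mathbb R/\tau\mathbb Z$ and $Q=\mathbb T\times\Omega$. We study
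$$u_t-\Delta u+\operatorname{div}F(u)=f\ \text{ in }Q,\qquad u=0\ \text{ on }\mathbb T\times\partial\Omega .$$
Throughout, $F\in C^1(\mathbb R;\mathbb R^d)$, $F'$ is Lipschitz with constant $M$, and without loss of generality $F(0)=0$. The *Burgers flux* is $F(u)=\frac12u^2e_1$. A viscosity $\mu>0$ is reduced to $1$ by writing $u(t,x)=\mu\tilde u(\mu t,x)$.

Let $\mathcal D$ be the space of $\phi\in C^\infty(\overline Q)$ vanishing on $\mathbb T\times\partial\Omega$. For integrable $u$ and $H$ define functionals on $\mathcal D$ by
$$\langle\mathcal Lu,\phi\rangle=-\int_Q u(\phi_t+\Delta\phi),\qquad \langle\operatorname{div}H,\phi\rangle=-\int_QH\cdot\nabla\phi .$$
The problem is then $T(u)=f$, where
$$T(u)=\mathcal Lu+\operatorname{div}F(u),\qquad u\in L^2(Q).$$

The operator $\mathcal L$ is injective on $L^1(Q)$, since every $\psi\in C_c^\infty(Q)$ equals $-\phi_t-\Delta\phi$ for $\phi(t)=\int_0^\infty e^{s\Delta}\psi(t+s)\,ds\in\mathcal D$. For a Banach space $X\subset L^1(Q)$, the natural space of forces is therefore $\mathcal LX$, with norm $\|\mathcal Lz\|=\|z\|_X$.

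Let $(\lambda_j,\mathsf e_j)$ be the Dirichlet eigenpairs of $-\Delta$. Define $\mathcal H^s$ by
$$\|u\|_{\mathcal H^s}^2=\sum_{k,j}(|k|+\lambda_j)^s|u_{kj}|^2,\qquad u=\sum_{k,j}u_{kj}e^{2\pi ikt/\tau}\mathsf e_j(x).$$
For $0\le s\le2$ we have $\mathcal L\mathcal H^s=\mathcal H^{s-2}$, with equivalent norms. The spaces $\mathcal H^1$ and $\mathcal H^{-1}$ are the spaces $H_0^{(1/2,1)}$ and $H^{(-1/2,-1)}$ of [FV1].

### Previous results

For regular forces on the circle, existence and uniqueness of time-periodic solutions go back to Sinai [S] and Jauslin–Kreiss–Moser [JKM].

Fontes and Verdier [FV1] proved that, for the Burgers flux and $d=1$, the map $T:\mathcal H^1\to\mathcal H^{-1}$ is a smooth diffeomorphism. Their a priori bound depends on a decomposition of $f$, not only on its norm. They gave a simpler bound for $f\in L^2_tH^{-1}_x$ in [FV2]. To my knowledge, [FV1] remains the strongest result of this kind for large, rough periodic forces.

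Stability results for more regular forces, some allowing more general fluxes, are due to Hill–Süli [HS], Kalita–Zgliczyński [KZ] and Djurdjevac–Shirikyan [DS]. Related maximal regularity results for the initial value problem for viscous Hamilton–Jacobi equations with Lebesgue sources are in Cirant–Goffi [CG] and, at the superquadratic endpoint, Kong–Zeng [KoZ].

### New results

Write $L^q_tL^p_x=L^q(\mathbb T;L^p(\Omega))$. Let $L_0^{d+2,\infty}$ be the closure of $L^\infty(Q)$ in the weak Lebesgue space $L^{d+2,\infty}(Q)$.

**Theorem 1.** *Let $d\ge1$, and let $X$ be either*

- *(a) $L^q_tL^p_x$, with $2\le p,q<\infty$ and $2/q+d/p\le1$, or*
- *(b) $L_0^{d+2,\infty}$.*

*Then $T:X\to\mathcal LX$ is a $C^1$ diffeomorphism. If $F$ is a quadratic polynomial, $T^{-1}$ is real analytic.*

**Theorem 2 (sharpness in every dimension).** *Let $F$ be the Burgers flux and $X=L^q_tL^p_x$, with $2\le p,q<\infty$ and $2/q+d/p>1$. Then the set of $f\in\mathcal LX$ for which $T(u)=f$ has a solution $u\in X$ is meagre in $\mathcal LX$.*

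**Theorem 3 (Sobolev scale).** *Let $F$ be the Burgers flux. Then $T:\mathcal H^s\to\mathcal H^{s-2}$ is a real analytic diffeomorphism if $d=1$ and $\frac12\le s\le1$, and also if $d=2$ and $s=1$. For $d=1$ and $\frac12<s\le1$ there are $C,\kappa$ such that*
$$\|T^{-1}f\|_{\mathcal H^s}\le C(1+\|f\|_{\mathcal H^{s-2}})^\kappa .$$

For $d=1$, let $\mathcal S$ be the intersection of all the supercritical spaces: the spaces $\mathcal H^s$ with $0\le s<\frac12$, and the spaces $L^q_tL^p_x$ with $2\le p,q<\infty$ and $2/q+1/p>1$.

**Theorem 4 (failure below the threshold).** *Let $\Omega=(-\frac12,\frac12)$ and $F(u)=u^2/2$.*

- *(a) For every $\lambda>0$ there is $u_\lambda\in\mathcal S$, smooth except at one point, with $T(u_\lambda)=0$ and $\|u_\lambda\|_{L^2}^2=4\lambda\tau$.*
- *(b) There is an explicit $f\in\mathcal L(\mathcal S\cap L^{3,\infty})$ for which $T(u)=f$ has no solution in $L^2(Q)$.*

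So for $d=1$ and $0\le s\le1$, the conclusion of [FV1] holds on $\mathcal H^s$ **if and only if** $s\ge\frac12$. Also, $L_0^{3,\infty}$ cannot be replaced by $L^{3,\infty}$ in Theorem 1. The bound in Theorem 3 improves on [FV1] even for $s=1$.

For $d=1$ the admissible forces form the chain
$$\mathcal H^{-1}\subsetneq\mathcal H^{-3/2}\subset\mathcal LL^3\subset\mathcal LL_0^{3,\infty}.$$
The last space contains all of $L^1(Q)$, by (1) below and density. The space $\mathcal LL^3$ contains almost every sample $\xi$ of time-periodic space-time white noise, because $\mathcal L^{-1}\xi$ is a Gaussian field with variance at most $C\sum(|k|+j^2)^{-2}<\infty$. Neither class of forces is contained in $\mathcal H^{-1}$.

### Methods

Injectivity comes from a logarithmic test function of the kind used for noncoercive linear equations by Boccardo–Orsina–Porretta [BOP]. It replaces the one-dimensional Cole–Hopf argument of [FV1].

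For surjectivity we split the force into a small part and a smooth part, and solve the small nonlinear problem first, following Calderón's idea [C]. The remainder is controlled by Stampacchia-type truncations.

Theorem 4(a) is a periodic version of Dix's Cole–Hopf mechanism for nonuniqueness [D]. Theorem 4(b) is in the spirit of nonexistence for inverse-square potentials [BG].

## 2. Linear estimates

Put $n=d+2$ and $\rho(t,x)=|t|^{1/2}+|x|$, where $|t|$ is the distance to $0$ in $\mathbb T$. We use the spaces
$$\mathcal V=L^\infty_tL^2_x\cap L^2_tH^1_0,\qquad \mathcal W=L^2(\mathbb T;H_0^1)\cap H^1(\mathbb T;H^{-1})\hookrightarrow\mathcal V .$$
We also use the standard chain rule $\frac d{dt}\int_\Omega B(w)=\langle w_t,B'(w)\rangle$. It holds for $w\in\mathcal W$ when $B'$ is Lipschitz and piecewise $C^1$, with $B'(0)=0$.

The Dirichlet heat kernel $P_s(x,y)$ is smooth on $(0,\infty)\times\overline\Omega\times\overline\Omega$ and satisfies
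$$P_s(x,y)+\sqrt s\,|\nabla_yP_s(x,y)|\le Cs^{-d/2}e^{-cs-c|x-y|^2/s}.\tag{1}$$
For $s\le1$ see [LSU, Ch. IV, §16]; for $s\ge1$ use the spectral gap. Define
$$\mathcal GH(t,x)=-\int_0^\infty\!\!\int_\Omega\nabla_yP_s(x,y)\cdot H(t-s,y)\,dy\,ds .$$
Young's inequality gives, for $1\le a\le b\le\infty$,
$$\|\mathcal GH(t)\|_{L^b}\le C\int_0^\infty s^{-\frac12-\frac d2(\frac1a-\frac1b)}e^{-cs}\|H(t-s)\|_{L^a}\,ds.\tag{2}$$

The identity $\mathcal L\mathcal GH=\operatorname{div}H$ holds for $H\in C_c^\infty$, hence for $H\in L^1$. Thus
$$T=\mathcal L\Phi,\qquad \Phi(u)=u+\mathcal GF(u).$$
The map $\mathcal L:\mathcal W\to L^2_tH^{-1}$ is an isomorphism, by Fourier expansion, and $\operatorname{div}:L^2\to L^2_tH^{-1}$ is onto. Hence $\mathcal G:L^2\to\mathcal W$ is bounded and onto.

By (1), $|\mathcal GH|\le C\rho^{1-n}*|H|$ on $\mathbb T\times\mathbb R^d$, with $H$ extended by zero. Since $\rho^{1-n}\in L^{n/(n-1),\infty}$, O'Neil's convolution inequality [O] gives the Lorentz space bounds
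$$\mathcal G:L^{a,e}\to L^{b,e},\qquad 1<a<n,\quad \tfrac1b=\tfrac1a-\tfrac1n,\quad 1\le e\le\infty.\tag{3}$$

In Sections 2–4, $X$ is one of the spaces of Theorem 1. A function $g\in L^{n,\infty}$ belongs to $L_0^{n,\infty}$ exactly when $\|g\mathbf 1_{|g|>k}\|_{L^{n,\infty}}\to0$ as $k\to\infty$. So in both cases, $|g|\le|h|$ and $h\in X$ imply $g\in X$ and $\|g\|_X\le\|h\|_X$. Moreover $\mathcal D$ is dense in $X$, and
$$L^{r_0}\hookrightarrow X\hookrightarrow L^2,$$
where $r_0=\max(p,q)$ in case (a) and $r_0=n$ in case (b).

**Lemma 5.** *Let $g,h\in X$.*

- *(i) If $|H|\le|g||h|$, then $\mathcal GH\in X$ and $\|\mathcal GH\|_X\le C\|g\|_X\|h\|_X$.*
- *(ii) $\mathcal G$ is compact from $X^d$ to $X$ and from $(L^1)^d$ to $L^1$.*
- *(iii) $\|g\phi\|_{L^2}\le C\|g\|_X\|\phi\|_{\mathcal W}$ for $\phi\in\mathcal W$.*
- *(iv) If $\phi\in\mathcal V$ and $|\phi|\ge1$ on $E\subset Q$, then $\|g\mathbf 1_E\|_{L^2}\le C\|g\|_X\|\phi\|_{\mathcal V}$.*

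*Proof.* (i) In case (a) we have $q>2$ and $\frac12+\frac d{2p}\le1-\frac1q$. Use (2) with $(a,b)=(p/2,p)$. The periodized time kernel is at most $C|s|^{-1+1/q}$. By the Hardy–Littlewood–Sobolev inequality, convolution with it maps $L^{q/2}(\mathbb T)$ to $L^q(\mathbb T)$.

In case (b), the bound is (3) with $a=n/2$ and $e=\infty$. The same bound shows that the bounded functions $\mathcal G(H\mathbf 1_{|g|\le k}\mathbf 1_{|h|\le k})$ converge to $\mathcal GH$ in $L^{n,\infty}$. So $\mathcal GH\in X$.

(ii) Split the $s$-integral defining $\mathcal G$ with a smooth cutoff at $s\approx\delta$. By (2), the part near $s=0$ has norm $O(\sqrt\delta)$ on every $L^q_tL^p_x$, including $L^1$. By interpolation the same holds on $L^{n,\infty}$. The other part has a continuous kernel on $\overline Q\times\overline Q$, so it is compact from $L^1$ to $C(\overline Q)$. Let $\delta\to0$.

(iii), (iv) In case (a), put $\frac1a=\frac12-\frac1q$, $\frac1b=\frac12-\frac1p$ and $\theta=d/p<1$. The Gagliardo–Nirenberg inequality gives
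$$\|\phi(t)\|_{L^b}\le C\|\phi(t)\|_{L^2}^{1-\theta}\|\nabla\phi(t)\|_{L^2}^\theta .$$
Since $a\theta\le2$, we get $\mathcal V\hookrightarrow L^a_tL^b_x$. By Hölder's inequality, $\|g\phi\|_{L^2}\le C\|g\|_X\|\phi\|_{\mathcal V}$, which implies both claims.

In case (b), (3) gives $\mathcal W=\mathcal GL^2\hookrightarrow L^{2n/d,2}$. Hölder's inequality in Lorentz spaces then gives (iii). The embedding above, with $p=q=n$, reads $\mathcal V\hookrightarrow L^{2n/d}$. Hence
$$\|g\mathbf 1_E\|_{L^2}\le C\|g\|_{L^{n,\infty}}|E|^{d/(2n)}\le C\|g\|_X\|\phi\|_{L^{2n/d}}\le C\|g\|_X\|\phi\|_{\mathcal V}.\qquad\square$$

## 3. The linearized operator

For $b\in X^d$ put $K_bw=\mathcal G(bw)$. By Lemma 5(i) and (iii), $K_b$ is bounded on both $X$ and $\mathcal W$, with norm at most $C\|b\|_X$.

**Lemma 6.** *Let $b\in X^d$.*

- *(a) If $w\in X$ and $w+K_bw\in\mathcal W$, then $w\in\mathcal W$.*
- *(b) $I+K_b$ is an isomorphism of $X$.*

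*Proof.* Write $b=b_1+b_2$, with $b_2$ bounded and $\|b_1\|_X$ as small as we wish.

(a) Arrange that $K_{b_1}$ has norm at most $\frac12$ on both $X$ and $\mathcal W$. Since $b_2w\in L^2$,
$$(I+K_{b_1})w=(w+K_bw)-\mathcal G(b_2w)\in X\cap\mathcal W.$$
The Neumann series for $w$ therefore converges in both spaces, and the two limits agree in $L^2$.

(b) By Lemma 5(ii), $K_{b_2}$ is compact. So $K_b$ is a norm limit of compact operators, and by the Fredholm alternative it suffices to prove injectivity.

Let $w\in X$ satisfy $w+K_bw=0$. By (a) and Lemma 5(iii), $w\in\mathcal W$ and $bw\in L^2$. Thus
$$w_t-\Delta w+\operatorname{div}(bw)=0\quad\text{in }L^2_tH^{-1}.$$
Test with $w/(\eta+|w|)$, where $\eta>0$. The time derivative contributes zero by periodicity. Dividing by $\eta$ gives
$$\int_Q\frac{|\nabla w|^2}{(\eta+|w|)^2}=\int_Q\frac{w\,b\cdot\nabla w}{(\eta+|w|)^2}\le\|b\|_{L^2}\Big(\int_Q\frac{|\nabla w|^2}{(\eta+|w|)^2}\Big)^{1/2}.$$
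By Poincaré's inequality, $\|\log(1+|w|/\eta)\|_{L^2}\le C\|b\|_{L^2}$ for all $\eta>0$. Letting $\eta\to0$ forces $w=0$. $\square$

## 4. Proof of Theorem 1

The main estimate is the following. It assumes no smallness of $w$ or $g$.

**Lemma 7.** *For each $r\in[2,\infty)$ there are $\varepsilon,C>0$ with the following property. Suppose $v\in X$, $\|v\|_X\le\varepsilon$, $w\in X\cap\mathcal W$, $g\in L^\infty(Q)$, and*
$$\mathcal Lw+\operatorname{div}\big(F(v+w)-F(v)\big)=g .$$
*Then $\|w\|_{L^r}\le C\|g\|_{L^\infty}$.*

*Proof.* Put $G=\|g\|_{L^\infty}$. Write $F(v+w)-F(v)=F(w)+R$, where
$$R=w\int_0^1\big(F'(v+\theta w)-F'(\theta w)\big)\,d\theta,\qquad |R|\le M|v||w|.$$
Since $|F(w)|\le C(1+|w|)|w|$, Lemma 5(iii) shows that $F(w)$ and $vw$ belong to $L^2$. So the equation holds in $L^2_tH^{-1}$.

*Step 1: one level.* For $k>0$ put
$$\beta_k(y)=\operatorname{sgn}(y)\min\{(|y|/k-1)_+,1\},\qquad B_k(y)=\frac1k\int_0^y\beta_k,\qquad \phi_k=\beta_k(w).$$
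Then
$$\tfrac12\phi_k^2\le B_k(w)\le\frac{|w|}k\mathbf 1_{|w|>k},\qquad \nabla\phi_k=\frac{\nabla w}k\mathbf 1_{k<|w|<2k}.$$

Test the equation with $\phi_k/k$. The flux $F(w)$ contributes nothing, because $F(w)\cdot\nabla\phi_k$ is the divergence of $\int_0^wF\beta_k'$, which lies in $H_0^1(\Omega)^d$ for almost every $t$. Where $\nabla\phi_k\ne0$ we have $|R|/k\le2M|v|$. Young's inequality therefore gives
$$\frac d{dt}\int_\Omega B_k(w)+\frac12\int_\Omega|\nabla\phi_k|^2\le\int_{\{|w(t)|>k\}}\Big(2M^2v^2+\frac Gk\Big).\tag{4}$$

Define the space-time quantities
$$a(k)=\int_{\{|w|>k\}}v^2,\qquad m(k)=|\{|w|>k\}|,\qquad e(k)=\int_{\{|w|>k\}}|w|.$$
Integrating (4) over a period gives
$$\|\nabla\phi_k\|_{L^2}^2\le C\big(a(k)+Gm(k)/k\big).$$
The maximum of a periodic absolutely continuous function is at most its mean plus the integral of the positive part of its derivative. Applying this to $\int_\Omega B_k(w)$ gives
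$$\|\phi_k\|_{\mathcal V}^2\le C\big(a(k)+Gm(k)/k+e(k)/k\big).$$
Now $|\phi_k|=1$ on $\{|w|>2k\}$. Poincaré's inequality and Lemma 5(iv) give, respectively,
$$m(2k)\le C\Big(a(k)+\frac{Gm(k)}k\Big),\qquad a(2k)\le C\varepsilon^2\Big(a(k)+\frac{Gm(k)}k+\frac{e(k)}k\Big).\tag{5}$$

*Step 2: summing the levels.* Fix $N>0$ and put
$$\omega(k)=k\min(k,N)^{r-2},\quad \Pi=w^2\min(|w|,N)^{r-2},\quad J=\int_Q\Pi,\quad A=\int_Qv^2\Pi .$$
Both $J$ and $A$ are finite, since $w,vw\in L^2$. Pointwise,
$$4^{-r}\Pi\le\int_0^{|w|/2}\omega\le\int_0^{|w|}\omega\le\Pi,$$
and
$$\int_0^{|w|}\frac{\omega(k)}k\,dk\le|w|\min(|w|,N)^{r-2}\le\Pi^{1-1/r}.$$
Multiply (5) by $\omega(k)$ and integrate over $k>0$. Fubini's theorem and Hölder's inequality give
$$J\le C\big(A+GJ^{1-1/r}\big),\qquad A\le C\varepsilon^2\big(A+GJ^{1-1/r}+J\big),$$
with $C$ independent of $N$ and $\varepsilon$.

Insert the first inequality into the second. For small $\varepsilon$ this gives $A\le GJ^{1-1/r}$. Hence $J^{1/r}\le CG$. Let $N\to\infty$. $\square$

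*Proof of Theorem 1.* It suffices to prove the assertions for $\Phi:X\to X$.

*Local invertibility and injectivity.* We have
$$|F(u)|\le C(1+|u|)|u|,\qquad |F(u+h)-F(u)-F'(u)h|\le Mh^2/2.$$
By Lemma 5(i), $\Phi$ maps $X$ to $X$ and is differentiable. Its derivative $\Phi'(u)=I+K_{F'(u)}$ is Lipschitz in $u$. Also,
$$\Phi(u)-\Phi(v)=(I+K_b)(u-v),\qquad b=\int_0^1F'(v+\theta(u-v))\,d\theta\in X^d.\tag{6}$$
By Lemma 6(b) and the inverse function theorem, $\Phi$ is an injective local $C^1$ diffeomorphism. In particular its image is open.

*Surjectivity.* Fix $r>r_0$, and take $\varepsilon\le1$ from Lemma 7. Since $\Phi(0)=0$, there is $\delta>0$ such that every $y$ with $\|y\|_X\le\delta$ equals $\Phi(v)$ for some $v$ with $\|v\|_X\le\varepsilon$.

Given $z\in X$, write $z=y+\zeta$ with $\zeta\in\mathcal D$ and $\|y\|_X\le\delta$. Let $v$ be as above. The set
$$\Theta=\{\theta\in[0,1]:y+\theta\zeta\in\Phi(X)\}$$
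is relatively open and contains $0$.

For $\theta\in\Theta$ write $y+\theta\zeta=\Phi(v+w_\theta)$, so that
$$w_\theta+\mathcal G\big(F(v+w_\theta)-F(v)\big)=\theta\zeta.\tag{7}$$
By (6) and Lemma 6(a), $w_\theta\in\mathcal W$. Lemma 7 gives
$$\|w_\theta\|_{L^r}\le C\|\zeta_t-\Delta\zeta\|_{L^\infty}.$$
The fluxes in (7) are thus bounded in $L^1$. By Lemma 5(ii), the family $(w_\theta)$ is precompact in $L^1$. Being bounded in $L^r$, it is also precompact in $L^{r_0}$, and hence in $X$. Continuity of $\Phi$ shows that $\Theta$ is closed. Therefore $1\in\Theta$, and $\Phi$ is onto.

If $F$ is quadratic, $\Phi$ is a continuous polynomial map, and the analytic inverse function theorem applies. $\square$

The proof also gives the estimate
$$\|\Phi^{-1}(z)\|_X\le1+C\|\zeta_t-\Delta\zeta\|_{L^\infty}\quad\text{whenever }\zeta\in\mathcal D,\ \|z-\zeta\|_X\le\delta.\tag{8}$$

## 5. Proof of Theorem 3

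We use the parabolic Sobolev embedding on the product of $\mathbb T$ with a $d$-dimensional torus. For $0\le\sigma<n/2$, it states that
$$\|u\|_{L^{2n/(n-2\sigma)}}^2\le C\sum_{k,j}(1+|k|+|j|^2)^\sigma|\hat u(k,j)|^2 .$$

Let $d=1$ and $0\le s\le1$. Odd reflection gives $\mathcal H^s\hookrightarrow L^{6/(3-2s)}$. Even reflection of $\phi_x$ gives $\|\phi_x\|_{L^{6/(1+2s)}}\le C\|\phi\|_{\mathcal H^{2-s}}$. Dualizing the second estimate, we obtain
$$\mathcal H^s\hookrightarrow L^{6/(3-2s)},\qquad \mathcal G:L^{6/(5-2s)}\to\mathcal H^s .\tag{9}$$

For $\frac12\le s\le1$ put $p=12/(5-2s)$. Then $3\le p\le6/(3-2s)$, so
$$p\ge d+2,\qquad\mathcal H^s\hookrightarrow L^p,\qquad\mathcal G:L^{p/2}\to\mathcal H^s.\tag{10}$$
For $d=2$ and $s=1$, (10) holds with $p=4$. Indeed, extension by zero gives $\mathcal H^1\hookrightarrow L^4$, and $\operatorname{div}$ maps $L^2$ to $\mathcal H^{-1}$.

By (10), $\Phi$ is a continuous polynomial map of $\mathcal H^s$. Given $z\in\mathcal H^s$, Theorem 1 provides a unique $u\in L^p$ with $\Phi(u)=z$. Then $u=z-\mathcal GF(u)\in\mathcal H^s$, and
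$$\|u\|_{\mathcal H^s}\le\|z\|_{\mathcal H^s}+C\|u\|_{L^p}^2.\tag{11}$$
In the same way, Lemma 6(b) and (10) show that $\Phi'(u)$ is bijective on $\mathcal H^s$. Hence $\Phi$ is an analytic diffeomorphism of $\mathcal H^s$.

For the bound, let $d=1$ and $s>\frac12$. Let $\zeta\in\mathcal D$ be the projection of $z$ onto the $O(N^3)$ modes with $|k|+\lambda_j\le N^2$. By (9), $\mathcal H^{(1+2s)/4}\hookrightarrow L^p$. The eigenfunctions are uniformly bounded, so
$$\|z-\zeta\|_{L^p}\le CN^{-(2s-1)/4}\|z\|_{\mathcal H^s},\qquad \|\zeta_t-\zeta_{xx}\|_{L^\infty}\le CN^{7/2}\|z\|_{\mathcal H^s}.$$
Take $N=C'(1+\|z\|_{\mathcal H^s})^{4/(2s-1)}$ with $C'$ large. Then (8) and (11) give the claim with $\kappa=2+28/(2s-1)$. We have not tried to optimize this exponent. $\square$

## 6. Proof of Theorem 2

Put $\gamma=2/q+d/p-1>0$. It suffices to show that each set
$$E_N=\{z\in X:\ z=\Phi(u)\text{ for some }u\text{ with }\|u\|_X\le N\}$$
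is nowhere dense in $X$. Suppose instead that $\overline{E_N}$ contains the closed ball of radius $\varepsilon>0$ about some $z_0$.

*Step 1: concentrated solutions.* Fix $x_0\in\Omega$. For small $\ell>0$ put
$$B=[0,\ell^2]\times(x_0+[0,\ell]^d),\qquad h=\varepsilon\ell^{-1-\gamma}\mathbf 1_B,$$
so that $\|h\|_X=\varepsilon$. Let $\sigma_j(t)=\operatorname{sgn}\sin(2\pi jt/\tau)$. Choose $z_j=\Phi(u_j)\in E_N$ with
$$\|u_j\|_X\le N,\qquad\|z_j-z_0-\sigma_jh\|_X\le1/j .$$

The functions $w_j=u_j-z_j=-\mathcal GF(u_j)$ are precompact in $L^1$, because $\mathcal G$ is compact on $L^1$. Also $\sigma_j\to0$ weak-$*$ in $L^\infty$. It follows that $\int_B\sigma_j(w_j+z_0)\to0$, and so $\int_B\sigma_ju_j\to\int_Bh$.

Taking $j$ large, we obtain functions $u^\ell,w^\ell$ such that
$$\|u^\ell\|_X\le N,\qquad\|w^\ell\|_X\le N',\qquad \int_B|u^\ell|\ge\frac12\int_Bh,\qquad \mathcal Lw^\ell+\tfrac12\partial_1(u^\ell)^2=0 .$$
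Here $N'=N+\|z_0\|_X+\varepsilon+1$ does not depend on $\ell$.

*Step 2: rescaling.* Put $U_\ell(t,x)=\ell^{1+\gamma}u^\ell(\ell^2t,x_0+\ell x)$, and define $W_\ell$ from $w^\ell$ in the same way. On any fixed bounded box in $\mathbb R^{1+d}$, these functions are defined for small $\ell$, and their $L^q_tL^p_x$ norms are at most $N$ and $N'$. With $K=[0,1]^{1+d}$, we have
$$\int_KU_\ell^2\ge\frac{\varepsilon^2}4,\qquad \partial_1U_\ell^2=-2\ell^\gamma(\partial_t-\Delta)W_\ell\longrightarrow0\ \text{ in distributions}.$$
Along a sequence $\ell\to0$, the functions $U_\ell^2$ converge vaguely to a nonnegative Radon measure $\nu$. It satisfies $\partial_1\nu=0$, so it is invariant under translations in $x_1$. Since $K$ is compact, $\nu(K)\ge\varepsilon^2/4$.

For $\Lambda\in\mathbb N$, let $O_\Lambda$ be the open box in which $-1<x_1<2\Lambda$ and all other coordinates, including $t$, lie in $(-1,2)$. It contains $\Lambda$ disjoint $x_1$-translates of $K$. By Hölder's inequality,
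$$\frac{\Lambda\varepsilon^2}4\le\nu(O_\Lambda)\le\liminf\int_{O_\Lambda}U_\ell^2\le CN^2\Lambda^{1-2/p}.$$
This is false for large $\Lambda$. $\square$

## 7. Proof of Theorem 4

We use the estimate
$$\|\rho(t,\cdot)^{-1-\epsilon}\|_{L^p}\le C|t|^{-(1+\epsilon-1/p)/2}.\tag{12}$$
If $2/q+1/p>1$, the right side belongs to $L^q(\mathbb T)$ for all sufficiently small $\epsilon\ge0$.

### (a) Nonuniqueness

Let $\Gamma(t,x)=(4\pi t)^{-1/2}e^{-x^2/4t}$ for $t>0$, and $\Gamma=0$ for $t\le0$. Put
$$\varphi(t,x)=\sum_{j,k\in\mathbb Z}e^{-\lambda(t-j\tau)}\Gamma(t-j\tau,x-k),\qquad U=-2\log\varphi,\qquad u=u_\lambda=U_x .$$
On $\overline Q\setminus\{0\}$ the function $\varphi$ is smooth and positive, and $\varphi_t-\varphi_{xx}+\lambda\varphi=0$. It is even and $1$-periodic in $x$, so $u(t,\pm\frac12)=0$. Direct computation gives
$$U_t-u_x+\tfrac12u^2=2\lambda\quad\text{on }\overline Q\setminus\{0\}.\tag{13}$$

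*Size of the singularity.* Near the origin, $\varphi=e^{-\lambda t}(\Gamma+h)$ with $h$ smooth and $h\ge c>0$. Thus $\Gamma/(\Gamma+h)\le C\Gamma^\epsilon$ for $0<\epsilon<1$. For $t>0$ and $m=2i+j$,
$$\frac{|\partial_t^i\partial_x^j\Gamma|}{\Gamma+h}\le Ct^{-m/2}\Big(1+\frac{|x|}{\sqrt t}\Big)^m\Gamma^\epsilon\le C\rho^{-m-\epsilon}.$$
Also $c\le\Gamma+h\le C/\rho$. Differentiating the logarithm, we find that for all $i,j\ge0$ and $\epsilon>0$,
$$|\partial_t^i\partial_x^jU|\le C_{i,j,\epsilon}\,\rho^{-2i-j-\epsilon}.\tag{14}$$
In particular $U$, $U_t$, $u_x$ and $u^2$ are integrable, because $\rho^{-a}\in L^1(Q)$ for $a<3$.

*The equation.* Multiply (13) by $\phi_x$, where $\phi\in\mathcal D$, and integrate over $Q$. We may integrate by parts along the lines $x=\text{const}\ne0$ and $t=\text{const}\ne0$, which miss the singularity. This gives
$$\int_Q\big(u\phi_t+u\phi_{xx}+\tfrac12u^2\phi_x\big)=0,$$
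that is, $T(u)=0$. Integrating (13) itself gives $\|u\|_{L^2}^2=4\lambda\tau$.

*Membership in $\mathcal S$.* By (12) and (14), $u$ lies in all the required mixed Lebesgue spaces. A smooth parabolic dyadic partition of unity gives $u=u_*+\sum_{j\ge j_0}u_j$, where $u_*\in\mathcal D$ and $u_j$ is supported where $\rho\approx2^{-j}$. By (14),
$$\|u_j\|_{\mathcal H^0}\le C2^{j(\epsilon-1/2)},\qquad \|u_j\|_{\mathcal H^2}\le C\|\mathcal Lu_j\|_{L^2}\le C2^{j(\epsilon+3/2)}.$$
Interpolation gives $\|u_j\|_{\mathcal H^s}\le C2^{j(s+\epsilon-1/2)}$. This is summable when $s<\frac12$ and $\epsilon$ is small.

### (b) Nonexistence

Let $V=A\rho^{-2}$, with $A$ a large constant, and put
$$f=-\partial_xV=\mathcal Lz,\qquad z=-\mathcal GV .$$

*Regularity of $z$.* Since $V\in L^{3/2,\infty}$, (3) gives $z\in L^{3,\infty}$. For $s<\frac12$ we have $6/(5-2s)<\frac32$, so (9) gives $z\in\mathcal H^s$. Finally, $\|V(t)\|_{L^1}\le CA|t|^{-1/2}$. Then (2), with $(a,b)=(1,p)$, gives $\|z(t)\|_{L^p}\le CA|t|^{-(1-1/p)/2}$. Hence $z\in\mathcal S\cap L^{3,\infty}$.

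*No solution exists.* Suppose $u\in L^2(Q)$ and $T(u)=f$. This means
$$\int_Q\Big[\big(V+\tfrac12u^2\big)\phi_x+u(\phi_t+\phi_{xx})\Big]=0\qquad\text{for all }\phi\in\mathcal D.\tag{15}$$
Fix $\psi\in C_c^\infty(-1,1)$ with $\int\psi^2=1$. For $0<\delta<1$ put
$$\ell(t)=\tfrac14\big(\sin^2(\pi t/\tau)+\delta^2\big)^{1/4},\qquad \eta=\ell^{-1/2}\psi(x/\ell),\qquad \phi(t,x)=\int_{-1/2}^x\big(\eta(t,y)^2-1\big)\,dy .$$
Since $\ell<\frac12$, we have $\int_\Omega\eta^2\,dx=1$, and so $\phi\in\mathcal D$. Moreover
$$\phi_x=\eta^2-1,\qquad \phi_t+\phi_{xx}=\eta\,\chi,\qquad\text{where }\chi=2\eta_x-\frac{x\ell'}\ell\,\eta .$$

With constants independent of $\delta$ and $A$, we have $|\ell'|\le C/\ell$, and $\rho\le C\ell$ on the support of $\eta$. Consequently
$$\int_\Omega\chi^2\,dx\le C\ell^{-2},\qquad\int_\Omega V\eta^2\,dx\ge cA\ell^{-2}.$$
Insert $\phi$ into (15) and complete the square:
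$$\int_Q\big(V+\tfrac12u^2\big)=\int_Q\Big(V\eta^2+\tfrac12(u\eta+\chi)^2-\tfrac12\chi^2\Big)\ge(cA-C)\int_{\mathbb T}\frac{dt}{\ell(t)^2}.$$
Fix $A>C/c$. As $\delta\to0$ the right side tends to infinity, while the left side is finite and independent of $\delta$. This contradiction proves (b). $\square$

**Remark.** In every dimension, $T$ is injective on $L^4(Q)$. Indeed, the difference $w$ of two $L^4$ solutions satisfies $w=-\mathcal G(bw)$ with $b,bw\in L^2$, so the logarithmic argument of Lemma 6 applies. For $d\ge3$ and $4\le p=q<d+2$, it is therefore existence and not uniqueness that fails. We do not determine the exact uniqueness threshold for $d\ge2$.

## References

[BG] P. Baras, J. A. Goldstein, *The heat equation with a singular potential*, Trans. Amer. Math. Soc. 284 (1984), 121–139.

[BOP] L. Boccardo, L. Orsina, A. Porretta, *Some noncoercive parabolic equations with lower order terms in divergence form*, J. Evol. Equ. 3 (2003), 407–418.

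[C] C. P. Calderón, *Existence of weak solutions for the Navier–Stokes equations with initial data in $L^p$*, Trans. Amer. Math. Soc. 318 (1990), 179–200.

[CG] M. Cirant, A. Goffi, *Maximal $L^q$-regularity for parabolic Hamilton–Jacobi equations and applications to mean field games*, Ann. PDE 7 (2021), Paper 19.

[D] D. B. Dix, *Nonuniqueness and uniqueness in the initial-value problem for Burgers' equation*, SIAM J. Math. Anal. 27 (1996), 708–724.

[DS] A. Djurdjevac, A. Shirikyan, *Exponential stability of the flow for a generalised Burgers equation on a circle*, arXiv:2311.12008.

[FV1] M. Fontes, O. Verdier, *Time-periodic solutions of the Burgers equation*, J. Math. Fluid Mech. 11 (2009), 303–323; arXiv:1205.0780.

[FV2] M. Fontes, O. Verdier, *Simplified a priori estimate for the time periodic Burgers' equation*, Proc. Estonian Acad. Sci. 59 (2010), 34–41; arXiv:1205.0783.

[HS] A. T. Hill, E. Süli, *Dynamics of a nonlinear convection-diffusion equation in multidimensional bounded domains*, Proc. Roy. Soc. Edinburgh Sect. A 125 (1995), 439–448.

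[JKM] H. R. Jauslin, H. O. Kreiss, J. Moser, *On the forced Burgers equation with periodic boundary conditions*, Proc. Sympos. Pure Math. 65 (1999), 133–153.

[KZ] P. Kalita, P. Zgliczyński, *On non-autonomously forced Burgers equation with periodic and Dirichlet boundary conditions*, Proc. Roy. Soc. Edinburgh Sect. A 150 (2020), 2025–2054.

[KoZ] F. Kong, X. Zeng, *Maximal regularity and existence for superquadratic parabolic Hamilton–Jacobi equations: the endpoint case*, arXiv:2609.33798.

[LSU] O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type*, Amer. Math. Soc., 1968.

[O] R. O'Neil, *Convolution operators and $L(p,q)$ spaces*, Duke Math. J. 30 (1963), 129–142.

[S] Ya. G. Sinai, *Two results concerning asymptotic behavior of solutions of the Burgers equation with force*, J. Statist. Phys. 64 (1991), 1–12.
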